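# Inquisitive logic is not first-order: a proof by Skolem's paradox

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontinen and Ciardelli proved that open formulas of inquisitive team logic, and sentences of inquisitive first-order logic, can express properties that are not first-order. Their proof encodes Dedekind finiteness and then uses Ehrenfeucht–Fraïssé games. We give a proof that needs neither step. A formula with three equality atoms says, on a suitable team, that the domain is uncountable, and so it fails in a countable elementary substructure. The same formula also gives their theorem on the definability of finiteness.

## 1. Introduction

We consider inquisitive team logic $\mathsf{InqBT}$, its extension $\mathsf{InqBT}+[x]$, and inquisitive first-order logic $\mathsf{InqBQ}$. The definitions are recalled in Section 2. We write $\exists^1$ for the inquisitive existential quantifier.

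**Theorem** (Kontinen and Ciardelli [1]).

**(A)** There is an $\mathsf{InqBT}$ formula $\chi(x,y)$ in the empty vocabulary for which no first-order sentence $\theta$, in the vocabulary of one binary relation, satisfies
$$D\models_X\chi\iff (D,X[x,y])\models\theta$$
for all domains $D$ and teams $X$.

**(B)** There is an $\mathsf{InqBQ}$ sentence $\varphi$, in a vocabulary of two constants, for which no two-sorted first-order sentence $\theta$ satisfies $M\models\varphi\iff M^*\models\theta$ for all information models $M$.

**(C)** There is an $\mathsf{InqBT}+[x]$ sentence in the empty vocabulary that holds in exactly the finite models.

Part (A) is the main result of [1], and (C) is proved there on the way to it. Part (B) answers a question from Ciardelli's book [4].

### Previous proofs

The proof in [1] uses the formula
$$\big({=}(x,y)\ \wedge\ {=}(y,x)\ \wedge\ \exists^1z\,(z\neq y)\big)\ \to\ \exists^1u\,(u\neq x),$$
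where ${=}(x,y)$ abbreviates a formula saying that $x$ determines $y$. On the full team $D\times D$, it says that every injection $D\to D$ is onto, which gives (C). An Ehrenfeucht–Fraïssé game between a finite and an infinite full team then gives (A). A second, two-sorted game gives (B).

This is the simplest earlier proof that I know. The sequel [2] uses the same formula, up to the spelling of ${=}(x,y)$, to refute compactness and recursive axiomatizability for $\mathsf{InqBQ}$. Engström and Kontinen [3] encode all of second-order logic in an extension of $\mathsf{InqBT}$, by a longer argument through normal forms.

### What is new

The contribution is a simpler proof of the theorem. We evaluate a shorter formula on the team $\mathbb N\times D$ instead of $D\times D$. There it expresses *uncountability* instead of finiteness. Parts (A) and (B) then follow directly, without (C) and without games.

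Section 3 contains the whole proof. Section 4 records two by-products: (A) and (B) hold even against infinitary logic, and the same formula witnesses (A) over finite structures.

Several ideas are borrowed. Using an implication to search for a functional subteam that omits no value comes from [1]. Our formula is closest in shape to ${=}(x,y)\to\exists^1w\,(C(w)\wedge w\ne z)$, which is used there for a coNP-hardness reduction. Expressing dependence by implication goes back to Abramsky and Väänänen [5]. The last step is the classical argument behind Skolem's paradox.

The proof quotes one textbook result [6, §3.1].

> **Downward Löwenheim–Skolem theorem.** In a one- or two-sorted structure with a finite vocabulary, every countable set of elements lies in a countable elementary substructure.

Proposition 1 shows that even this can be replaced by a short direct argument.

## 2. Definitions

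We recall from [1] only the clauses that we use.

**Teams.** A model for the empty vocabulary is a nonempty set $D$. A *team* $X$ is a set of assignments into $D$, all defined on the same variables. The team $X[u\mapsto d]$ is obtained by giving $u$ the value $d$ in every member of $X$. Support, written $D\models_X\alpha$, is defined as follows. The team $X$ supports

- $t=t'$ iff the equation is true at every member of $X$;
- $\bot$ iff $X=\emptyset$;
- $\alpha\to\beta$ iff every $Y\subseteq X$ that supports $\alpha$ supports $\beta$;
- $\forall u\,\alpha$ iff $X[u\mapsto d]$ supports $\alpha$ for every $d\in D$;
- $\exists^1u\,\alpha$ iff $X[u\mapsto d]$ supports $\alpha$ for some $d\in D$;
- $[u]\alpha$ iff $\bigcup_{d\in D}X[u\mapsto d]$ supports $\alpha$.

The last operator belongs only to $\mathsf{InqBT}+[x]$. We write $t\ne t'$ for $t=t'\to\bot$. A sentence *holds* if it is supported by the team whose only member is the empty assignment. Put
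$$R_X=X[x,y]=\{(g(x),g(y)):g\in X\}.$$
Every binary relation on $D$ is $R_X$ for some team $X$.

**Information models.** An information model $M$ for two constants $a,b$ consists of a nonempty set $W$ of worlds, a nonempty set $D$ of individuals, and maps $a^*,b^*\colon W\to D$ giving the values of the constants at each world. The same data, read as a two-sorted first-order structure, form $M^*=(W,D,a^*,b^*)$.

Formulas of $\mathsf{InqBQ}$ are evaluated at a *state* $s\subseteq W$ and a single assignment. The clauses for $=$, $\bot$ and $\to$ are those above, with states in place of teams. The quantifiers $\forall$ and $\exists^1$ vary the single assignment. So in both logics they give their variable one value, common to all members of the team or state.

We write $M\models\varphi$ if $W$ supports $\varphi$, and we put $R_s=\{(a^*(w),b^*(w)):w\in s\}$. As in [1], equality is true identity. Allowing more general models would only make (B) easier.

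## 3. The proof

Define
$$\boxed{\ \chi(x,y)\ :=\ \big(\forall u\,\exists^1v\,(x=u\to y=v)\big)\ \to\ \exists^1v\,(y\neq v).\ }$$
Say that $R\subseteq D^2$ *contains a surjection* if it contains the graph of a function from a subset of $D$ onto $D$.

**Lemma.** A team $X$ supports $\chi(x,y)$ iff $R_X$ contains no surjection. Likewise, a state $s$ supports $\chi(a,b)$ iff $R_s$ contains no surjection.

*Proof.* An implication from an equation to an equation, or to $\bot$, is supported iff it is classically true at every member of the team. (For "only if", take singleton subteams; "if" is immediate.) So, for $Y\subseteq X$:

- $Y$ supports the antecedent of $\chi$ iff for every $d$ there is an $e$ such that every pair in $R_Y$ beginning with $d$ ends with $e$. This says that $R_Y$ is a partial function.
- $Y$ supports the consequent of $\chi$ iff some $e$ ends no pair in $R_Y$. This says that the range of $R_Y$ is not $D$.

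As $Y$ runs through the subteams of $X$, the relation $R_Y$ runs through all subsets of $R_X$. The claim follows from the clause for $\to$. The same words prove it for states, with $a,b$ in place of $x,y$. ∎

**Proof of (A).** Suppose that $\theta$ exists. By the Lemma, $(D,R)\models\theta$ iff $R$ contains no surjection. Since $\mathbb R$ is uncountable,
$$(\mathbb R,\ \mathbb N\times\mathbb R)\models\theta .$$
Take a countable elementary substructure containing $\mathbb N$. It has the form $(D,\mathbb N\times D)$ and satisfies $\theta$. But $D$ is countable, so $\mathbb N\times D$ contains a surjection. This is a contradiction. ∎

**Proof of (B).** Let $\varphi=\chi(a,b)$ and suppose that $\theta$ exists. Let $M$ have worlds $\mathbb N\times\mathbb R$ and individuals $\mathbb R$, with $a^*,b^*$ the two projections. By the Lemma $M\models\varphi$, so $M^*\models\theta$.

Take a countable elementary substructure $M_0^*=(W,D,a^*,b^*)$ with $\mathbb N\subseteq D$. It satisfies $\theta$, so $M_0\models\varphi$. By elementarity it also satisfies $\exists w\,(a^*(w)=n\wedge b^*(w)=d)$ for all $n\in\mathbb N$ and $d\in D$. Hence $R_W\supseteq\mathbb N\times D$ contains a surjection, contradicting the Lemma. ∎

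**Proof of (C).** Take the sentence
$$\forall z\,[x]\,[y]\,\big(x\neq z\to\chi(x,y)\big).$$
When $z$ has value $d$, the prefix $[x][y]$ produces a team with relation $D\times D$. Its subteams that support $x\neq z$ are those whose relation lies in $(D\setminus\{d\})\times D$. By the Lemma, the sentence therefore fails iff some proper subset of $D$ maps onto $D$.

If $D$ is finite, this is impossible. If $D$ is infinite, choose distinct elements $d_0,d_1,\dots$, send each $d_{n+1}$ to $d_n$, and fix all elements outside the sequence. This maps $D\setminus\{d_0\}$ onto $D$. ∎

## 4. Two by-products

Neither result in this section is needed for the theorem.

### An explicit pair of structures

For $D\in\{\mathbb Z,\mathbb R\}$, put
$$\mathfrak A_D=(D,\ \mathbb N\times D),\qquad \mathfrak B_D=(\mathbb N\times D,\ D,\ \pi_1,\ \pi_2),$$
where $\pi_1,\pi_2$ are the projections. These encode a team and an information model. By the Lemma, in both cases $\chi$ is supported for $D=\mathbb R$ and not for $D=\mathbb Z$.

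Recall that $L_{\infty\omega}$ is first-order logic with arbitrary infinite conjunctions and disjunctions.

**Proposition 1.** The structures $\mathfrak A_{\mathbb Z}$ and $\mathfrak A_{\mathbb R}$ satisfy the same $L_{\infty\omega}$ sentences, and so do $\mathfrak B_{\mathbb Z}$ and $\mathfrak B_{\mathbb R}$. Hence (A) and (B) remain true when $\theta$ may be any $L_{\infty\omega}$ sentence, and in particular any first-order theory.

*Proof.* We use the automorphism argument of Tarski and Vaught [7]. We show by induction that each formula with finitely many parameters from the smaller structure has the same truth value in both structures. Atoms, negations, conjunctions and disjunctions are immediate. For $\exists$, it suffices to move a witness from the larger structure into the smaller one.

A witness outside the smaller structure is an individual $r$ or a world $(n,r)$, with $r\notin\mathbb Z$. Choose a negative integer $m$ that is neither a parameter nor a coordinate of one. The transposition of $r$ and $m$ fixes $\mathbb N$ pointwise. It therefore induces an automorphism of the larger structure, acting coordinatewise on worlds. This automorphism fixes the parameters and moves the witness into the smaller structure. ∎

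The Lemma and Proposition 1 together prove (A) and (B) from the definitions and the uncountability of $\mathbb R$ alone. The argument of [1] does not give the infinitary statement, because $L_{\infty\omega}$ can distinguish finite structures from infinite ones.

### Finite structures

In [1], the separation over finite structures uses a different formula, with four free variables and a unary predicate. It rests on a coNP-hardness reduction and a complexity lower bound. For the separation itself, $\chi$ suffices.

**Proposition 2.** No first-order sentence expresses $\chi(x,y)$ on all finite domains.

*Proof.* On a finite set $D$, a partial function onto $D$ is a permutation. So the symmetric edge relation of the complete bipartite graph $K_{m,n}$ contains a surjection iff $m=n$. By the Lemma, a sentence $\theta$ expressing $\chi$ on finite domains would be true in every $K_{n,n+1}$ and false in every $K_{n,n}$.

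Let $T$ be the first-order theory saying that the relation is a complete bipartite graph in which, for each $k$, every vertex has at least $k$ neighbours. By compactness and Löwenheim–Skolem, both $T\cup\{\theta\}$ and $T\cup\{\neg\theta\}$ have countable models. But every countable model of $T$ is isomorphic to $K_{\omega,\omega}$, a contradiction. ∎

## 5. Comparison with the earlier proof

| For (A) and (B) | Proof in [1] | Proof here |
|---|---|---|
| Equality atoms in the unabbreviated formula | 10 (6 as spelled in [2]) | 3 |
| Conditions to decode on a subteam | functional, injective, total, not onto | functional, onto |
| Intermediate result | definability of finiteness on full teams and full models | none |
| Final step for (A) | a game on structures chosen from the quantifier rank of $\theta$ | a countable elementary substructure of one fixed structure |
| Final step for (B) | a second, two-sorted game with a new size bound | the same step as for (A) |

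The games in [1] could be replaced by compactness, but the first three rows would be unchanged. Nor does our argument apply to the teams used in [1], since the formula there fails on every infinite full team, countable or not. The simplification comes from changing the property expressed. To say that $D$ is finite, the formula must also assert that a certain subset of $D$ is proper. To say that $D$ is uncountable, it need only forbid a surjection, because the team already supplies the set $\mathbb N$.

For (C) the saving is more modest. We still use a form of Dedekind's criterion, but with one dependence condition instead of two. The non-compactness, non-arithmeticity and coNP-completeness results of [1] are not revisited here.
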